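# INVERTIBILITY AND QUASI-MAXIMUM LIKELIHOOD ESTIMATION IN HESTON–NANDI GARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

We study the variance filter and the likelihood estimators of the Heston–Nandi GARCH process with symmetric innovations. When the risk premium is zero, the filter forgets its initial value at every admissible parameter, true or false, and the global quasi-maximum likelihood estimator is strongly consistent. The same holds for a nonzero premium under an explicit inequality, and an example shows that some such restriction is needed. We also prove asymptotic normality under explicit conditions on the parameters. A suitable non-Gaussian quasi-likelihood requires only slightly more than two moments of the innovations.

**1. Introduction.** The GARCH process of Heston and Nandi (2000) gives option prices in closed form and is a standard discrete-time model for option valuation. The excess returns $\{y_k,-\infty<k<\infty\}$ follow this model if

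$$y_k=\lambda_0h_k+h_k^{1/2}\varepsilon_k \tag{1.1}$$

and

$$h_{k+1}=\omega_0+\beta_0h_k+\alpha_0(\varepsilon_k-\gamma_0h_k^{1/2})^2, \tag{1.2}$$

where

$$\omega_0>0,\quad \alpha_0>0,\quad \beta_0>0,\quad \beta_0+\alpha_0\gamma_0^2<1. \tag{1.3}$$

Heston and Nandi take normal innovations. We require only that

(1.4) the $\varepsilon_k$ are independent, have a common symmetric and everywhere positive density, and $E\varepsilon_0^2<\infty$.

Conditions (1.1)–(1.4) are in force in the whole paper.

By (1.2), $h_{k+1}^{1/2}$ is a Lipschitz function of $h_k^{1/2}$ with constant $(\beta_0+\alpha_0\gamma_0^2)^{1/2}$. Hence there is a unique stationary solution, and we work with it. It is ergodic, $h_k$ is measurable with respect to $\mathcal F_k=\sigma(\varepsilon_j,j<k)$, and $h_0^{1/2}$ has every moment that $\varepsilon_0$ has.

The variances $h_k$ must be recovered from the returns. Put $c_0=\gamma_0+\lambda_0$ and $\theta=(\omega_0,\alpha_0,\beta_0,c_0,\lambda_0)$. For $u=(\omega,\alpha,\beta,c,\lambda)$ let $\varphi=\beta+\alpha c^2$ and

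$$F(w,y,u)=\omega+\beta w+\frac{\alpha(y-cw)^2}{w}=\omega+\varphi w-2\alpha cy+\frac{\alpha y^2}{w}. \tag{1.5}$$

We write $\varphi_0$ for the value of $\varphi$ at $\theta$. Since $h_{k+1}=F(h_k,y_k,\theta)$, the filter used in practice is

$$\hat w_1(u)=x,\qquad \hat w_{k+1}(u)=F(\hat w_k(u),y_k,u), \tag{1.6}$$

with an arbitrary $x>0$. The model is called invertible if the effect of $x$ dies out. We assume that

(1.7) $U$ is a compact subset of $\Theta=\{u:\omega>0,\alpha>0,\beta>0,\varphi<1\}$ and $\theta\in U$.

For $\lambda=0$ the inequalities defining $\Theta$ are those in (1.3).

Straumann and Mikosch (2006), building on Bougerol (1993), developed a likelihood theory for nonlinear volatility models in which the filter is assumed to contract uniformly in its initial value. Wintenberger (2013) and Blasques, Gorgi, Koopman and Wintenberger (2018) maximize the likelihood over the parameters that satisfy an empirical one-step version of this assumption. For (1.5), the one-step condition is

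$$E\log\sup_{w\ge\omega/(1-\beta)}|\varphi-\alpha y_0^2/w^2|<0.$$

Its left side tends to $+\infty$ as $\omega\downarrow0$, whatever the other parameters are. Sorokin (2011) showed that stationary EGARCH and VGARCH processes can be noninvertible. The difficulties caused by a risk premium are discussed by Conrad and Mammen (2016) for the GARCH-in-mean model. To our knowledge, the invertibility of the Heston–Nandi model and the asymptotic properties of its likelihood estimator have not been established beyond these general criteria.

We replace the one-step condition by a bound on the conditional asymmetry of the returns. Let

$$D=E(\operatorname{sgn}y_0\mid h_0,|y_0|),\qquad M(\beta)=\sup_{j\ge1}\beta^j|y_{-j}|$$

and

$$\mu(u)=\frac1{1-\varphi}\left\{\omega+2\alpha|cEy_0|+\alpha E\frac{y_0^2}{\omega+\alpha^{1/2}M(\beta)}\right\}\in(0,\infty].$$

With $t^+=\max(t,0)$ and $1/\infty=0$, our condition is

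$$\frac\alpha\beta E\{(cD)^+\}^2\le\frac{\omega}{\mu(u)}+\frac{\alpha\beta(E|y_0|^{2/3})^3}{\mu^2(u)}\qquad\text{for all }u\in U. \tag{1.8}$$

*If $\lambda_0=0$, then $D=0$, so (1.8) holds for every $U$.* Example 2.3 treats $\lambda_0\ne0$.

THEOREM 1.1. *Assume (1.7) and (1.8). Then there is a stationary ergodic sequence of continuous random functions $w_k(u)$, $u\in U$, such that $w_k$ is a function of $y_{k-1},y_{k-2},\ldots$ and $w_k(\theta)=h_k$. For every compact $X\subset(0,\infty)$ there is $0<\rho<1$ such that*

$$\rho^{-k}\sup_{x\in X}\sup_{u\in U}|\log\hat w_k(u)-\log w_k(u)|\to0\qquad a.s.$$

We turn to estimation. As in Newey and Steigerwald (1997) and Berkes and Horváth (2004), the quasi-likelihood may be built from a general density, here proportional to $e^{-\chi}$. Fix $x$, put

$$\hat L_n(u)=\sum_{1\le k\le n}\left\{\frac12\log\hat w_k(u)+\chi\left(\frac{y_k-\lambda\hat w_k(u)}{\hat w_k^{1/2}(u)}\right)\right\},$$

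and let $\hat\theta_n$ be any measurable minimizer of $\hat L_n$ over $U$. For $v=(v_1,v_2)$ let $\psi(t,v)=\chi(e^{v_1}t+v_2)-v_1$. We assume that

(1.9) $\chi$ is bounded below, three times continuously differentiable, and $|\chi'(t)|\le C(1+|t|)$,

and

$$E\psi(\varepsilon_0,v)>E\psi(\varepsilon_0,0)\qquad\text{for all }v\ne0. \tag{1.10}$$

THEOREM 1.2. *Under (1.7)–(1.10), $\hat\theta_n\to\theta$ a.s.*

Let $\partial^i\psi$ be the $i$th derivative in $v$, and let $|\cdot|$ denote Euclidean and operator norms. Put $\Psi(t)=\max_{1\le i\le3}\sup_{|v|\le1}|\partial^i\psi(t,v)|$. For asymptotic normality we need that

(1.11) $\theta$ is an interior point of $U$, $E\Psi(\varepsilon_0)<\infty$ and $E|\partial\psi(\varepsilon_0,0)|^2<\infty$,

and

(1.12) $\mathbf H=E\partial^2\psi(\varepsilon_0,0)$ is positive definite.

One step of the filter multiplies a small relative error in $h_k$ by

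$$R_k=(\varphi_0h_k-\alpha_0y_k^2/h_k)/h_{k+1}.$$

Our last condition is that, for some $p>2$ and $\eta>0$,

$$E(h_0^{1/2}Z_0)^p<\infty,\qquad\text{where }Z_k=\sum_{j\ge0}\prod_{1\le i\le j}(\eta+|R_{k-i}|). \tag{1.13}$$

Let

$$v_k(u)=\left(\frac12\log\frac{h_k}{w_k(u)},\ \frac{\lambda_0h_k-\lambda w_k(u)}{w_k^{1/2}(u)}\right),$$

and let $\dot v_k$ be its $2\times5$ Jacobian matrix at $\theta$. With $\boldsymbol\Sigma$ the covariance matrix of $\partial\psi(\varepsilon_0,0)$, set

$$\mathbf A=E\dot v_0^T\mathbf H\dot v_0,\qquad \mathbf B=E\dot v_0^T\boldsymbol\Sigma\dot v_0.$$

THEOREM 1.3. *Under (1.7)–(1.13), $\mathbf A$ and $\mathbf B$ are finite, $\mathbf A$ is positive definite, and*

$$n^{1/2}(\hat\theta_n-\theta)\xrightarrow{\mathcal D}\mathbf N(\mathbf0,\mathbf A^{-1}\mathbf B\mathbf A^{-1}).$$

The next result reduces (1.13) to conditions on the parameters.

THEOREM 1.4. *Let $\theta\in\Theta$. Condition (1.13) holds in each of the following cases.*

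(i) *$\beta_0>2\alpha_0\gamma_0^2$, $E|\varepsilon_0|^p<\infty$ for some $p>2$, and $|\lambda_0|<\lambda^*$. Here $\lambda^*>0$ depends only on $\omega_0,\alpha_0,\beta_0,\gamma_0$ and the law of $\varepsilon_0$.*

(ii) *$\varepsilon_0$ is standard normal and $3\alpha_0\{\lambda_0^2+(1-\beta_0)/\omega_0\}\le2\varphi_0$.*

Section 4 contains the proofs of these theorems.

REMARK 1.1. The main step is Lemma 3.2. Averaging over the sign of the return shows that the filter has a negative Liapounov exponent at false parameters as well as at the true one. For this reason $\hat\theta_n$ needs no empirical stability constraint, and $U$ need not be small.

REMARK 1.2. If $\lambda_0=0$ and $\chi$ is even, then $\mathbf H$ and $\boldsymbol\Sigma$ are diagonal. The limiting covariance matrix for $(\omega_0,\alpha_0,\beta_0,c_0)$ then depends on $\chi$, apart from the scaling of the model, only through $\Sigma_{11}/H_{11}^2$. This is the efficiency factor found by Berkes and Horváth (2004) for linear GARCH processes.

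REMARK 1.3. Example 2.4 shows that Theorem 1.1 is false without (1.8), although we do not claim that (1.8) is necessary. Example 2.5 shows that an invertible model can have infinite Fisher information. Theorem 1.2 still applies there, but we do not determine the limit law. We also do not treat the boundary case $\omega_0=0$.

**2. Examples.**

EXAMPLE 2.1. Let $\chi(t)=t^2/2$ and $E\varepsilon_0^2=1$, so that $\hat\theta_n$ is the usual Gaussian estimator. Then

$$E\psi(\varepsilon_0,v)=e^{2v_1}/2-v_1+v_2^2/2.$$

Thus (1.9), (1.10) and (1.12) hold, with $\mathbf H=\operatorname{diag}(2,1)$. The moment conditions in (1.11) hold if $E\varepsilon_0^4<\infty$, and then $\boldsymbol\Sigma=\operatorname{diag}(E\varepsilon_0^4-1,1)$.

In particular, for $\lambda_0=0$ the estimator is strongly consistent for every $U$ satisfying (1.7). It is asymptotically normal if, in addition, $\theta$ is interior, $E\varepsilon_0^4<\infty$ and $\beta_0>2\alpha_0\gamma_0^2$.

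EXAMPLE 2.2. Let $\chi(t)=\log\cosh t$. The function $(s,m)\mapsto E\chi(s\varepsilon_0+m)-\log s$ is strictly convex, so (1.10) holds if $E\varepsilon_0\tanh\varepsilon_0=1$. This is only a normalization: replacing $\varepsilon_k$ by $\varepsilon_k/d$ gives the same returns with parameters

$$(d^2\omega_0,\ d^4\alpha_0,\ \beta_0,\ c_0/d^2,\ \lambda_0/d^2).$$

The matrix $\mathbf H$ is diagonal with positive entries, and $\Psi(t)\le C(1+|t|)$. In case (i) of Theorem 1.4, any moment of order greater than 2 is therefore enough for asymptotic normality.

EXAMPLE 2.3. Let $\varepsilon_0$ be standard normal. The conditional densities of $y_0$ at $y$ and at $-y$ have ratio $e^{2\lambda_0y}$, so $D=\tanh(\lambda_0|y_0|)$. Dropping $M(\beta)$ and the last term of (1.8), we obtain the sufficient condition

$$\frac\alpha\beta\{(\lambda_0c)^+\}^2Ey_0^2\le\frac{(1-\varphi)\omega^2}{\omega^2+2\alpha\omega|cEy_0|+\alpha Ey_0^2}. \tag{2.1}$$

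It always holds when $\lambda_0c\le0$. The law of $h_0$ does not involve $\lambda_0$, so (2.1) also holds on any given compact subset of $\Theta$ once $|\lambda_0|$ is small.

For a numerical illustration, take values of the size fitted to daily index returns:

$$\omega_0=5.02\cdot10^{-6},\quad \alpha_0=1.32\cdot10^{-6},\quad \beta_0=0.589,\quad \gamma_0=421.39,\quad \lambda_0=0.205.$$

Then $|Ey_0|<7.4\cdot10^{-6}$ and $Ey_0^2<3.6\cdot10^{-5}$. On the set

$$\{u\in\Theta:\ \omega\ge10^{-6},\ \alpha\le10^{-5},\ \beta\ge0.1,\ \varphi\le0.99\},$$

the left side of (2.1) is below $1.6\cdot10^{-5}$ and the right side is above $2.7\cdot10^{-5}$. Case (ii) of Theorem 1.4 also applies. Hence the maximum likelihood estimator over any compact neighborhood of $\theta$ in this set is strongly consistent and asymptotically normal, with covariance matrix $\mathbf A^{-1}$.

EXAMPLE 2.4. A nonzero premium can destroy the conclusion of Theorem 1.1. Let $\varepsilon_0$ be standard normal, $\alpha_0=1$, $\gamma_0=0$, $0<|\lambda_0|<1$ and $\omega_0=\beta_0=t$. Then $\theta\in\Theta$ for small $t$. The derivative $Q_k=\varphi_0-y_k^2/h_k^2$ of the filter satisfies

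$$h_0Q_0=th_0-\varepsilon_0(\varepsilon_0+2\lambda_0h_0^{1/2}).$$

As a quadratic in $\varepsilon_0$, this has the roots $h_0^{1/2}\{-\lambda_0\pm(\lambda_0^2+t)^{1/2}\}$. The function $J(z)=E\log|\varepsilon_0-z|$ is even and continuous, and $J(0)<J(z)\le C+\log(1+|z|)$ for $z\neq0$. Since $h_0\downarrow\varepsilon_{-1}^2$ as $t\downarrow0$, dominated convergence gives

$$E\log|Q_0|\to EJ(2\lambda_0\varepsilon_{-1})-J(0)>0.$$

Fix a small $t$ with $E\log|Q_0|>0$. We have

$$\hat w_{k+1}(\theta)-h_{k+1}=(\hat w_k(\theta)-h_k)\{\varphi_0-y_k^2/(h_k\hat w_k(\theta))\},$$

and almost surely none of these factors vanishes. By integrability, $\log h_k$, $\log|Q_k|$ and $\log(1+|y_k|)$ are $o(k)$ a.s. On the event that $\log(\hat w_k(\theta)/h_k)\to0$ exponentially fast, the factor in braces is therefore $Q_k(1+o(1))$. The ergodic theorem then makes $|\hat w_k(\theta)-h_k|$ grow exponentially. So this event has probability zero.

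EXAMPLE 2.5. Let $\varepsilon_0$ be standard normal, $\lambda_0=0$, $\alpha_0=1$, $0<\gamma_0<1$ and $\omega_0=\beta_0=t$. Put $X_k=\partial\log w_k(\theta)/\partial\omega$, which exists by Lemma 3.5. We show that $EX_0^2=\infty$ for small $t$.

At $t=0$ we have $R_0=(\gamma_0h_0^{1/2}+\varepsilon_0)/(\gamma_0h_0^{1/2}-\varepsilon_0)$, whose square has a nonintegrable pole. As $\varepsilon_0$ approaches the pole, $h_1\to0$, $R_1\to-1$ and $h_2\to\varepsilon_1^2$. Thus $E(R_0^2R_1^2I\{1<h_2<2\}\mid h_0=h)$ is infinite at $t=0$. By Fatou's lemma and compactness, for small $t>0$ it is at least 2 for all $h\in[1,2]$.

Differentiating the filter gives

$$h_{k+1}X_{k+1}=1+(\varphi_0h_k-\varepsilon_k^2)X_k. \tag{2.2}$$

Hence $X_{2n}$ equals $R_0\cdots R_{2n-1}X_0$ plus a function of $h_0,\varepsilon_0,\ldots,\varepsilon_{2n-1}$. If $EX_0^2<\infty$, it follows that

$$EX_0^2=EX_{2n}^2\ge2^nE[\operatorname{Var}(X_0\mid h_0)I\{1<h_0<2\}]\qquad\text{for all }n.$$

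The expectation on the right is positive. Indeed, (2.2) shows that $X_{-1}\neq0$ a.s. Given $\mathcal F_{-1}$, the two values of $\varepsilon_{-1}$ that produce the same $h_0$ have different squares, so they produce different values of $X_0$. This is a contradiction.

**3. Preliminary results.** In this section we assume (1.7) and (1.8). The constants $C<\infty$ and $0<\rho<1$ may change from line to line. Let

$$f(\xi,y,u)=\log F(e^\xi,y,u),\qquad R(w,y,u)=f_\xi(\log w,y,u)=\frac{\varphi w-\alpha y^2/w}{F(w,y,u)}.$$

Then $R_k=R(h_k,y_k,\theta)$. We also use

$$G=\varphi w+\frac{\alpha y^2}{w},\qquad \tau=\frac{2(\alpha\varphi)^{1/2}|y|}{G}\in[0,1],\qquad \kappa=c\left(\frac\alpha\varphi\right)^{1/2}.$$

These satisfy $1-\kappa^2=\beta/\varphi$ and

$$F-\omega=G(1-\kappa\tau\operatorname{sgn}y),\qquad |\varphi w-\alpha y^2/w|=G(1-\tau^2)^{1/2}. \tag{3.1}$$

LEMMA 3.1. *There is a constant $K$ that bounds all derivatives of $f$ in $(\xi,u)$ of orders 1 to 4, for all real $\xi,y$ and all $u$ in a neighborhood of $U$.*

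PROOF. On a compact neighborhood of $U$ in $\Theta$, (3.1) gives

$$F\ge\omega+(1-|\kappa|)G\ge(1+e^\xi+y^2e^{-\xi})/C.$$

By (1.5) and $2|y|\le e^\xi+y^2e^{-\xi}$, each partial derivative of $F(e^\xi,y,u)$ is $O(1+e^\xi+y^2e^{-\xi})$. □

Choose $\underline w>0$ smaller than $\min_U\omega$ and $\min X$, and let $\bar\varphi=\max_U\varphi$. There is $C_0\ge\max X$ such that

$$\underline w\le F(w,y,u)\le\bar\varphi w+C_0(1+y^2)\qquad\text{for }w\ge\underline w,\ u\in U. \tag{3.2}$$

For fixed $u\in U$, equation (1.2) and the recursion $g_{k+1}=F(g_k,y_k,u)$ define a Markov chain $(h_k,g_k)$ on $[\underline w,\infty)^2$.

LEMMA 3.2. *For every $u\in U$ and every invariant probability of $(h_k,g_k)$,*

$$E\log|R(g_0,y_0,u)|<0.$$

PROOF. Take a two-sided stationary version of the chain. Its first coordinate is the stationary solution of (1.2). Evaluate $G$ and $\tau$ at $(g_0,y_0)$ and put $\sigma=\tau(1-\kappa^2\tau^2)^{-1/2}$. Then (3.1) can be written as

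$$|R|=\left(1-\frac\omega{g_1}\right)\left(1-\frac{\beta\sigma^2}\varphi\right)^{1/2}\exp\{\operatorname{sgn}(y_0)\operatorname{artanh}(\kappa\tau)\}. \tag{3.3}$$

Here $|\operatorname{artanh}(\kappa\tau)|=\operatorname{arsinh}(|\kappa|\sigma)\le|\kappa|\sigma$.

Given $h_0$, the variables $y_0$ and $g_0$ are independent, so $E(\operatorname{sgn}y_0\mid h_0,g_0,|y_0|)=D$. Under this conditioning, the mean of the logarithm of the last two factors in (3.3) is at most

$$-\frac{\beta\sigma^2}{2\varphi}+(\kappa D)^+\sigma\le-\frac{\beta\sigma^2}{4\varphi}+\frac\varphi\beta\{(\kappa D)^+\}^2\le-\frac{\alpha\beta y_0^2}{G^2}+\frac\alpha\beta\{(cD)^+\}^2.$$

Since $\log(1-t)<-t$ for $0<t<1$, we get

$$E\log|R|<-\omega E\frac1{g_0}-\alpha\beta E\frac{y_0^2}{G^2}+\frac\alpha\beta E\{(cD)^+\}^2. \tag{3.4}$$

If $\mu=\mu(u)=\infty$, the last term vanishes by (1.8) and we are done.

Suppose that $\mu<\infty$. By (3.1),

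$$g_{k+1}-\omega\ge\tfrac12(1-\kappa^2)\cdot2(\alpha\varphi)^{1/2}|y_k|\ge\beta\alpha^{1/2}|y_k|.$$

Also $g_{k+1}-\omega\ge\beta g_k$. Together these give $g_0\ge\omega+\alpha^{1/2}M(\beta)$, and hence

$$g_1\le\varphi g_0+\omega-2\alpha cy_0+\frac{\alpha y_0^2}{\omega+\alpha^{1/2}M(\beta)}.$$

Iterating backward, with $\varphi^ng_{-n}\to0$ in probability, we obtain $Eg_0\le\mu$. It follows that $EG\le\varphi\mu+(1-\varphi)\mu=\mu$. The Jensen and Hölder inequalities now yield

$$E\frac1{g_0}\ge\frac1\mu,\qquad E\frac{y_0^2}{G^2}\ge\frac{(E|y_0|^{2/3})^3}{\mu^2}.$$

The lemma follows from (3.4) and (1.8). □

The next lemma converts negative averages into an exponential bound. Arguments of this type are used in the theory of stochastic persistence [see Benaïm and Schreiber (2019)], and the weight $1+bV$ is the device of Hairer and Mattingly (2011).

LEMMA 3.3. *Let $X_{k+1}=T(X_k,\varepsilon_k)$ be a chain on a closed subset of a Euclidean space, with $T$ continuous. Suppose that $E_zV(X_1)\le\rho V(z)+C$ for a continuous $V\ge1$ with compact sublevel sets. Let $r_k=r(X_k,\varepsilon_k)$, where $r\ge0$ is bounded and continuous. If $E_\pi\log r_0<0$ for every invariant probability $\pi$, then there are $\eta,s>0$ and $\rho_1<1$ such that*

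$$E_z\prod_{0\le k<n}(\eta+r_k)^s\le C\rho_1^nV(z)\qquad\text{for all }z,n.$$

PROOF. We have $E_zV(X_m)\le\rho^mV(z)+C'$, and the invariant probabilities form a weakly compact set. By monotone convergence and compactness, there are $\eta,\delta>0$ such that $\zeta_k=\log(\eta+r_k)$ satisfies $E_\pi\zeta_0\le-2\delta$ for all invariant $\pi$.

Let $\|\zeta\|$ be the supremum norm, and put

$$S_m=\frac1m\sum_{0\le k<m}\zeta_k,\qquad a=\frac{\delta}{2\|\zeta\|^2},\qquad b=\frac{a\delta}{8C'},\qquad \mathcal K=\{bV\le12\}.$$

For all large $m$ we have $E_zS_m\le-\delta$ on $\mathcal K$. Otherwise the corresponding averaged laws of $X_0,\ldots,X_{m-1}$, which are tight, would have an invariant limit point with $E_\pi\zeta_0\ge-\delta$. Fix such an $m$ with $\rho^m\le1/8$.

Since $|aS_m|\le1/4$, we have $e^{aS_m}\le2$ everywhere. On $\mathcal K$,

$$E_ze^{aS_m}\le1-a\delta+a^2\|\zeta\|^2=1-a\delta/2.$$

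With $W=1+bV$,

$$E_ze^{aS_m}W(X_m)\le E_ze^{aS_m}+a\delta/4+bV(z)/4.$$

The right side is at most $1-a\delta/4+bV(z)/4$ on $\mathcal K$, and at most $bV(z)/2$ off $\mathcal K$. In both cases it is at most $(1-a\delta/4)W(z)$. Iteration over blocks of length $m$ proves the lemma with $s=a/m$. □

Define

$$\overline w_k=C_0\sum_{j\ge0}\bar\varphi^j(1+y_{k-1-j}^2),\qquad I_k=[\underline w,\overline w_k],\qquad d_k=\log(\overline w_k/\underline w).$$

Since $E|y_0|<\infty$, we have $E\overline w_0^{1/2}<\infty$. By (3.2), $F(\cdot,y_k,u)$ maps $I_k$ into $I_{k+1}$, and $I_k$ contains $X$ and $h_k$. Let $\Phi_{j,k}(w,u)$ be the value at time $k$ of the filter started from $w$ at time $j$, and put

$$\Lambda_{j,k}=\sup_{u\in U}\sup_{w\in I_j}\left|\frac{\partial\log\Phi_{j,k}(w,u)}{\partial\log w}\right|.$$

To control $\Lambda_{j,k}$ we combine local stability with an event that brings all trajectories together. This is a familiar scheme in synchronization by noise [Flandoli, Gess and Scheutzow (2017), Newman (2018)]. We need a quantitative version that is uniform in $u$.

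LEMMA 3.4. *There is $s>0$ such that $E\Lambda_{0,n}^s\le C\rho^n$.*

PROOF. By compactness, it is enough to prove the bound with the supremum restricted to a neighborhood of a fixed $u\in U$.

Choose $\epsilon_*>0$ with $e^{\epsilon_*}\bar\varphi<1$. For $0\le\epsilon\le\epsilon_*$, define intervals $J_k=[a_k,b_k]\subset[\underline w,\infty)$ by

$$a_{k+1}=\max\Big\{\underline w,\ e^{-\epsilon}\min_{w\in J_k}F(w,y_k,u)\Big\},\qquad b_{k+1}=e^\epsilon\max_{w\in J_k}F(w,y_k,u).$$

The update of $(h_k,a_k,b_k)$ is jointly continuous in the state, the innovation and $\epsilon$. We have

$$E(h_1\mid h_0)\le(\beta_0+\alpha_0\gamma_0^2)h_0+C,\qquad E(b_1^{1/2}\mid h_0,J_0)\le(e^{\epsilon_*}\bar\varphi b_0)^{1/2}+C(1+h_0).$$

Thus, for small $\delta>0$, the function $V=1+h+\delta b^{1/2}$ satisfies the drift condition of Lemma 3.3 uniformly in $\epsilon$. The same holds for $(h_k,g_k)$, which is the case $\epsilon=0$, $a_0=b_0$. Put

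$$r_k=\max_{w\in J_k}|R(w,y_k,u)|,\qquad \Delta_k=\log(b_k/a_k).$$

*Step 1. If $\epsilon=0$, then from every initial state $\Delta_k\to0$ with positive probability.* Apply Lemmas 3.2 and 3.3 to $(h_k,g_k)$. They give $\eta,s>0$ and $\rho_2<1$ such that

$$S=\sup_{n\ge0}\rho_2^{-n}\prod_{0\le k<n}(\eta+|R(g_k,y_k,u)|)$$

satisfies $E_zS^s\le CV(z)$. Let $C_1=1+\max_U\omega/(1-\bar\varphi)$. Choose $S_*$ so that $P_z\{S\le S_*\}\ge1/2$ whenever $h_0,g_0\le C_1$.

If $g_0\in J_0$, then $g_k\in J_k$, and Lemma 3.1 gives

$$\Delta_{k+1}\le(|R(g_k,y_k,u)|+K\Delta_k)\Delta_k.$$

Suppose that

$$h_0<C_1,\qquad b_0<C_1,\qquad \Delta_0<\eta/(KS_*). \tag{3.5}$$

On $\{S\le S_*\}$, induction yields

$$\Delta_n\le\Delta_0\prod_{0\le k<n}(\eta+|R(g_k,y_k,u)|)\le\rho_2^n\eta/K.$$

It remains to reach the set (3.5). The choice $\varepsilon_k=-\lambda_0h_k^{1/2}$ makes $y_k=0$. Then $h$ moves by $h\mapsto\omega_0+\varphi_0h$, and both endpoints move by $w\mapsto\omega+\varphi w$. After finitely many such steps the inequalities in (3.5) hold. They are strict and the density of $\varepsilon_0$ is positive, so they hold at that time with positive probability. The Markov property completes Step 1.

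*Step 2. If $\epsilon=0$, then $E_\pi\log r_0<0$ for every invariant $\pi$.* The Poincaré recurrence theorem gives $P_\pi\{\Delta_0>0,\ \Delta_k\to0\}=0$. By Step 1, $\pi\{\Delta_0>0\}=0$. Hence $\pi$ is an invariant law of $(h_k,g_k)$, and Lemma 3.2 applies.

*Step 3. The same inequality holds for all small $\epsilon>0$.* Otherwise there are $\epsilon_n\to0$ and corresponding invariant laws $\pi_n$ with $E_{\pi_n}\log r_0\ge0$. The drift condition makes $\{\pi_n\}$ tight, and every limit point $\pi$ is invariant for $\epsilon=0$. Since $\log r_0$ is upper semicontinuous and bounded above, $E_\pi\log r_0\ge0$. This contradicts Step 2.

Now fix such an $\epsilon>0$, start from $J_0=I_0$, and let $\eta'$ be the constant that Lemma 3.3 provides for the interval chain. Let $u'\in U$ be close to $u$, with $K|u'-u|\le\min(\epsilon,\eta')$. By Lemma 3.1, every trajectory with parameter $u'$ that starts in $I_0$ stays in $J_k$, and its multiplier at time $k$ is at most $r_k+\eta'$ in absolute value. The supremum over these $u'$ is therefore bounded by $\prod_{0\le k<n}(\eta'+r_k)$. As $EV(h_0,I_0)<\infty$, Lemma 3.3 finishes the proof. □

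LEMMA 3.5. *As $n\to\infty$, $\log\Phi_{k-n,k}(x,u)$ converges a.s., uniformly on $X\times U$, to a limit $\xi_k(u)$ that does not depend on $x$. The functions $w_k=e^{\xi_k}$ satisfy*

$$w_k(u)\in I_k,\qquad w_{k+1}(u)=F(w_k(u),y_k,u),\qquad w_k(\theta)=h_k.$$

*On any closed ball $U_0$ in the interior of $U$, $\xi_k$ is three times continuously differentiable, and*

$$Y_k=\max_{1\le i\le3}\sup_{u\in U_0}|\partial^i\xi_k(u)|$$

*has a finite moment of some positive order.*

PROOF. Two trajectories that lie in $I_{k-n}$ at time $k-n$ have logarithms within $\Lambda_{k-n,k}d_{k-n}$ of each other at time $k$. By Lemma 3.4 and the Cauchy–Schwarz inequality, a small moment of this bound decays geometrically. The Borel–Cantelli lemma gives the convergence and the three displayed properties.

Differentiating the recursion gives

$$\partial^i\xi_{j+1}=f_\xi(\xi_j,y_j,u)\,\partial^i\xi_j+b_{i,j}, \tag{3.6}$$

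at first for the approximants. By Lemma 3.1, $|b_{i,j}|$ is at most a constant times a sum of products of the $|\partial^l\xi_j|$, $l<i$, of total order at most $i$. The empty product is included.

The $i$th derivative of an approximant at time $k$ is thus at most $\sum_{j<k}\Lambda_{j+1,k}|b_{i,j}|$. Induction on $i\le4$ and Lemma 3.4 bound these derivatives, uniformly in $n$ and $u$, by stationary variables that have a moment of some positive order. The Arzelà–Ascoli theorem gives the remaining claims, and shows that (3.6) holds for the limit when $i\le3$. □

**4. Proofs.**

PROOF OF THEOREM 1.1. The functions $w_k$ of Lemma 3.5 are continuous and are a fixed measurable function of the past returns. Hence they form a stationary ergodic sequence. Moreover,

$$\sup_{x\in X}\sup_{u\in U}|\log\hat w_k(u)-\log w_k(u)|\le\Lambda_{1,k}d_1,$$

and the right side tends to zero exponentially fast a.s. by Lemma 3.4. □

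Let $L_n=\sum_{1\le k\le n}\ell_k$ be obtained from $\hat L_n=\sum_{1\le k\le n}\hat\ell_k$ by replacing $\hat w_k$ with $w_k$. Then

$$\ell_k(u)=\tfrac12\log h_k+\psi(\varepsilon_k,v_k(u)), \tag{4.1}$$

where $v_k(u)$ is $\mathcal F_k$-measurable and $v_k(\theta)=0$. Given $h_0$, the variable $y_0$ has a density, and $h_0$ is nondegenerate. Therefore

(4.2) $1,\ h_0,\ y_0,\ y_0^2/h_0$ are linearly independent random variables.

PROOF OF THEOREM 1.2. By (1.9) and the mean value theorem,

$$\sum_{k\ge1}\sup_{u\in U}|\hat\ell_k(u)-\ell_k(u)|\le Cd_1\sum_{k\ge1}(1+y_k^2+\overline w_k)\Lambda_{1,k}<\infty\qquad\text{a.s.} \tag{4.3}$$

The functions $\ell_k$ are bounded below by a constant, and $E|\ell_0(\theta)|<\infty$. Conditioning on $\mathcal F_0$ in (4.1) and using (1.10), we get $E\ell_0(u)\ge E\ell_0(\theta)$, with equality only if $v_0(u)=0$ a.s.

In that case $\lambda=\lambda_0$ and, by stationarity, $w_k(u)=h_k$ for all $k$. Thus $F(h_0,y_0,u)=F(h_0,y_0,\theta)$ a.s. By (1.5) and (4.2), the vector $(\omega,\varphi,\alpha c,\alpha)$ takes its true value, so $u=\theta$.

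We finish with the argument of Wald and Pfanzagl [see Pfanzagl (1969)]. By monotone convergence, each $u\ne\theta$ has a neighborhood $N$ in $U$ with $E\inf_N\ell_0>E\ell_0(\theta)$. The ergodic theorem and (4.3) imply that a.s. $\hat\theta_n\notin N$ for all large $n$. Finitely many such sets cover the complement in $U$ of any open neighborhood of $\theta$. □

The usual proof of asymptotic normality requires an integrable bound for the Hessian on a fixed neighborhood of $\theta$. Lemma 3.5 provides only a small moment, so we use a tail estimate on shrinking neighborhoods instead. Fix $2<q<\min(p,3)$, with $p$ from (1.13), and for small $r\ge0$ put

$$N_k(r)=\max_{1\le i\le3}\ \sup_{|u-\theta|\le r}|\partial^iv_k(u)|^{1/i}.$$

LEMMA 4.1. *Under the conditions of Theorem 1.3, $P\{N_0(r)>1/r\}=O(r^q)$ as $r\downarrow0$.*

PROOF. Choose $\delta>0$ with $p(1-\delta)>q$, and let $m=\lceil C_2\log(1/r)\rceil$. We say that a statement about time $k$ holds *typically* if it fails with probability $O(r^{q_1})$ for some $q_1>q$. By stationarity, such a statement also holds typically at all the times $k-m,\ldots,k$ at once. All bounds below are uniform in $|u-\theta|\le r$.

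By (1.13), Lemmas 3.4 and 3.5, and Markov's inequality, for $C_2$ large enough we typically have

$$h_k^{1/2}Z_k\le r^{\delta-1},\qquad \Lambda_{k-m,k}(d_{k-m}+Y_{k-m})\le r. \tag{4.4}$$

In particular, $1\le Z_k\le Cr^{\delta-1}$. Note also that

$$Z_{j+1}=1+(\eta+|R_j|)Z_j. \tag{4.5}$$

Start the filter with parameter $u$ from $h_{k-m}$ at time $k-m$. Let $e_j$ be the distance of its logarithm from $\log h_j$. Then $e_{k-m}=0$ and

$$e_{j+1}\le(|R_j|+Ke_j)e_j+Kr.$$

Typically $K^2rZ_j\le\eta$ for $k-m\le j\le k$, and then induction with (4.5) gives $e_j\le KrZ_j$. By (4.4), the logarithm of this trajectory at time $k$ is within $r$ of $\xi_k(u)$. Hence, typically,

$$|\xi_k(u)-\log h_k|\le Cr^\delta,\qquad |f_\xi(\xi_k(u),y_k,u)|\le\eta+|R_k|. \tag{4.6}$$

Next we show that, typically,

$$|\partial^i\xi_k(u)|\le CZ_kr^{1-i},\qquad i=1,2,3. \tag{4.7}$$

Iterating (3.6) over $m$ steps and using (4.4) and (4.6), we get

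$$|\partial^i\xi_k(u)|\le r+\sum_{k-m\le j<k}|b_{i,j}|\prod_{j<l<k}(\eta+|R_l|).$$

For $i=1$ this is at most $r+KZ_k$. For $i=2,3$, the lower-order cases of (4.7) and (4.4) give $|b_{i,j}|\le CZ_jr^{\delta+1-i}$. By (4.5),

$$Z_j\prod_{j<l<k}(\eta+|R_l|)\le Z_k/\eta.$$

The sum is therefore at most $CmZ_kr^{\delta+1-i}$. Since $mr^\delta\to0$, (4.7) follows.

Finally, consider $v_k$ as a function of $(\xi_k,\lambda)$. Under (4.6), its partial derivatives of orders 1 to 3 are $O(h_k^{1/2})$. The chain rule, (4.7) and (4.4) show that typically

$$|\partial^iv_k(u)|\le Ch_k^{1/2}Z_kr^{1-i}\le Cr^{\delta-i}\le r^{-i}$$

for small $r$. □

Let

$$T_k(t)=\ell_k(\theta+t)-\ell_k(\theta)-\ell_k'(\theta)t-\tfrac12t^T\ell_k''(\theta)t.$$

LEMMA 4.2. *Under the conditions of Theorem 1.3, there are $\nu,r_0>0$ and random variables $M_n=O_P(1)$ such that*

$$\sum_{1\le k\le n}T_k(t)\ge-nM_n|t|^{2+\nu}\qquad\text{for all }|t|\le r_0. \tag{4.8}$$

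*Also, for every $a>0$,*

$$\sup_{|t|\le an^{-1/2}}\Big|\sum_{1\le k\le n}T_k(t)\Big|=o_P(1). \tag{4.9}$$

PROOF. Let $\Omega_k(r)=\{N_k(r)\le1/r\}\in\mathcal F_k$. On this event $|v_k(\theta+t)|\le1$ for $|t|\le r$, and Taylor's formula gives

$$|T_k(t)|\le Cr^3\Psi(\varepsilon_k)N_k^3(r).$$

Since $N_k$ is nondecreasing, Lemma 4.1 implies $P\{N_k(r)>z\}\le Cz^{-q}$ for $0<z\le1/r$. As $\varepsilon_k$ is independent of $\mathcal F_k$, we obtain

$$E\sup_{|t|\le r}|T_k(t)|I\{\Omega_k(r)\}\le Cr^3\int_0^{1/r}z^{2-q}\,dz\le Cr^q.$$

Off $\Omega_k(r)$ we need only a lower bound. Because $\ell_k$ is bounded below,

$$\sup_{|t|\le r}(-T_k(t))^+\le C+|\log h_k|+|\chi(\varepsilon_k)|+C\Psi(\varepsilon_k)\{rN_k(0)+r^2N_k^2(0)\}.$$

Fix $2<q'<q$. Lemma 4.1 gives $EN_k^{q'}(0)<\infty$, and $\log h_k$ has all moments. By independence and Hölder's inequality, the expectation of the right side over $\Omega_k^c(r)$ is $O(r^{q'})$. Therefore

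$$W_k(r)=\sup_{|t|\le r}\big[|T_k(t)|I\{\Omega_k(r)\}+(-T_k(t))^+I\{\Omega_k^c(r)\}\big]$$

satisfies $EW_k(r)\le Cr^{q'}$ for $r\le r_0$.

Take $\nu=(q'-2)/2$ and $r_j=2^{-j}r_0$. The variables

$$M_n=2^{2+\nu}\sum_{j\ge0}r_j^{-2-\nu}\,\frac1n\sum_{1\le k\le n}W_k(r_j)$$

have bounded means and satisfy (4.8).

For (4.9), take $r=an^{-1/2}$. All the events $\Omega_k(r)$, $k\le n$, occur with probability $1-O(nr^q)\to1$, and $\sum_{k\le n}EW_k(r)=O(nr^{q'})\to0$. □

PROOF OF THEOREM 1.3. Since $EN_0^2(0)<\infty$, the matrices $\mathbf A$ and $\mathbf B$ are finite and $\ell_0''(\theta)$ is integrable. By (1.10) and (1.11), $E\partial\psi(\varepsilon_0,0)=0$. Thus $\ell_k'(\theta)$ is a stationary, ergodic, square integrable martingale difference sequence. The central limit theorem for such sequences [Billingsley (1961)] and the ergodic theorem give

$$S_n=n^{-1/2}L_n'(\theta)^T\xrightarrow{\mathcal D}\mathbf N(\mathbf0,\mathbf B),\qquad n^{-1}L_n''(\theta)\to\mathbf A\quad\text{a.s.}$$

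Suppose that $t^T\mathbf At=0$. Then $\dot v_0t=0$ a.s. The two coordinates of this vector are

$$-\tfrac12\partial\xi_0(\theta)t\qquad\text{and}\qquad-h_0^{1/2}\{\lambda_0\partial\xi_0(\theta)t+t_5\}.$$

Hence $t_5=0$ and $\partial\xi_k(\theta)t=0$ for all $k$. By (3.6), $\partial_uF(h_0,y_0,\theta)t=0$ a.s. The map $(\omega,\alpha,\beta,c)\mapsto(\omega,\varphi,\alpha c,\alpha)$ has a nonsingular Jacobian matrix, so (4.2) gives $t=0$. Thus $\mathbf A$ is positive definite.

By (4.3), $\hat L_n-L_n$ converges uniformly a.s. to a continuous function. Its increment between $\theta$ and any sequence tending to $\theta$ in probability is therefore $o_P(1)$. Put $t_n=n^{1/2}(\hat\theta_n-\theta)$. Theorem 1.2 and (4.8) give

$$0\ge\hat L_n(\hat\theta_n)-\hat L_n(\theta)\ge S_n^Tt_n+\tfrac12t_n^T\mathbf At_n-o_P(1)(1+|t_n|^2),$$

so $t_n=O_P(1)$.

Let $t_n^*=-\mathbf A^{-1}S_n$. With probability tending to one, $\theta+n^{-1/2}t_n^*\in U$. Comparing $\hat L_n$ at this point and at $\hat\theta_n$, and using (4.9), we get

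$$(t_n-t_n^*)^T\mathbf A(t_n-t_n^*)\le o_P(1).$$

Hence $t_n=-\mathbf A^{-1}S_n+o_P(1)$. □

PROOF OF THEOREM 1.4. Write $E_h$ for expectation given $h_0=h$, where $h\ge\omega_0/(1-\beta_0)$. It is enough to find $p>2$ and a function $W$ such that $h^{p/2}\le CW(h)$, $EW(h_0)<\infty$ and

$$E_hW(h_1)\le CW(h),\qquad E_h|R_0|^pW(h_1)\le\rho W(h). \tag{4.10}$$

Indeed, by Minkowski's inequality the second bound remains true, with a larger $\rho<1$, when $|R_0|$ is replaced by $\eta+|R_0|$ for small $\eta$. The $j$th term of $h_0^{1/2}Z_0$ then has $L^p$ norm $O(\rho^{j/p})$, which gives (1.13).

(i) First let $\lambda_0=0$. Choose $p>2$ with $E|\varepsilon_0|^p<\infty$ and $p\alpha_0\gamma_0^2\le\beta_0$. The latter says that $p\kappa^2\le\beta_0/\varphi_0$. Averaging the $p$th power of (3.3) over the sign of $y_0$, and using $\cosh z\le e^{z^2/2}$, we obtain

$$E_h(|R_0|^p\mid|y_0|)<\exp\left(-\frac{p\beta_0\sigma^2}{2\varphi_0}+\frac{p^2\kappa^2\sigma^2}2\right)\le1.$$

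So $E_h|R_0|^p$ is a continuous function of $h$ that is everywhere less than 1.

As $h\to\infty$, we have $R_0\to1$ and $h_1/h\to\varphi_0$. By dominated convergence, there are $\rho<1$, $\bar h$ and $C_3$ such that

$$E_h|R_0|^ph_1^{p/2}\le\rho h^{p/2}+C_3I\{h\le\bar h\}.$$

Choose $b>0$ with $E_h|R_0|^p+bC_3\le1$ for $h\le\bar h$, and put $W(h)=1+bh^{p/2}$. Then

$$E_h|R_0|^pW(h_1)\le1+\rho bh^{p/2}.$$

This gives the second bound in (4.10), because $h$ is bounded away from zero. The other requirements on $W$ follow from $E|\varepsilon_0|^p<\infty$.

Now vary $\lambda_0$ and keep $\omega_0,\alpha_0,\beta_0,\gamma_0$ fixed. The chain $h_k$ does not change, and

$$h_1R_0=\beta_0h-\alpha_0(\varepsilon_0-\gamma_0h^{1/2})\{\varepsilon_0+(\gamma_0+2\lambda_0)h^{1/2}\}.$$

Hence $R_0$ differs from its value at $\lambda_0=0$ by at most

$$\frac{2\alpha_0|\lambda_0|h^{1/2}|\varepsilon_0-\gamma_0h^{1/2}|}{h_1}\le|\lambda_0|\left(\frac{\alpha_0}{\beta_0}\right)^{1/2}.$$

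By Minkowski's inequality, (4.10) persists for small $|\lambda_0|$.

(ii) Let $Q=h_1R_0/h=\varphi_0-\alpha_0(\lambda_0+\varepsilon_0h^{-1/2})^2$ and $z=\alpha_0(\lambda_0^2+1/h)$. By assumption $3z\le2\varphi_0$, and so

$$E_hQ^2\le\varphi_0^2-2\varphi_0z+3z^2\le\varphi_0^2<1.$$

The quantity $E_h|Q|^p$ is continuous in $(p,1/h)$, including at $1/h=0$. Hence $\sup_hE_h|Q|^p<1$ for some $p>2$, and (4.10) holds with $W(h)=h^p$. □
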